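\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\cI}{\mathcal{I}}\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}\newcommand{\cW}{\mathcal{W}}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cV}{\mathcal{V}}
\newcommand{\E}{\mathrm{E}}\newcommand{\M}{\mathsf{M}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title{On the Suboptimality of Markov Sources for Binary-Input Gaussian ISI Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The capacity of a binary-input Gaussian channel with intersymbol interference (ISI) is the limit of the rates of optimized Markov sources of growing order. It is commonly believed that no finite order reaches this limit. We prove this for weak ISI. For every signal-to-noise ratio (SNR), every channel memory, and every interference profile, no Markov source of any order achieves capacity when the interference strength is below a threshold, apart from at most countably many strengths. To obtain this result, we show that below the threshold the capacity-achieving stationary source is unique and is a Gibbs source with exponentially decaying couplings. We also prove, for ISI of any strength and at every SNR, that independent uniform inputs achieve capacity only if there is no ISI. The question for Markov sources under strong ISI remains open.
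\end{abstract}

\begin{IEEEkeywords}
Channel capacity, finite-state channel, Gibbs measure, intersymbol interference, Markov capacity, symmetric information rate.
\end{IEEEkeywords}

\section{Introduction}

The intersymbol interference (ISI) channel with binary inputs and additive white Gaussian noise~\cite{Forney72} is a standard model for magnetic recording and for wireline links with two-level signaling. No closed-form expression for its capacity $C$ is known, and code design therefore relies on bounds.

The usual lower bounds come from Markov sources. Their information rates can be estimated by simulation~\cite{Arnold01,Pfister01}, and their transition probabilities can be optimized iteratively~\cite{Kavcic01,Vontobel08}. The largest rate obtained with order $m$ is called the Markov capacity $C^{(m)}$. In~\cite{Chen08}, it was proved that $C^{(m)}\to C$. Whether the limit is reached at a finite order has remained open. For finite-state channels in general, the belief that it need not be is described in~\cite[Sec.~1]{Wu19} as ``widely held (yet not proven)'', and the problem of deciding when $C^{(m)}=C$ for some $m$ is posed in~\cite{Han22}.

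For deterministic channels, this is a problem in symbolic dynamics, which is studied in~\cite{Marcus84,Han22}. For noisy channels, previous work mostly fixes the order first. This includes analyticity in the source parameters~\cite{Han06}, concavity and expansions at low noise~\cite{Han10,Li16}, expansions at high noise~\cite{Pfister10}, and numerical comparisons between small orders~\cite{Wu19}. Such results do not exclude that, on a given channel, some higher order is exactly optimal. We are not aware of any earlier proof that $C^{(m)}<C$ for all $m$ on even one binary-input Gaussian ISI channel.

In this paper, we prove that this is the generic behavior under weak ISI. Fix any signal-to-noise ratio (SNR), any channel memory, and any interference profile, and let $\delta$ denote the interference strength. We show that $C^{(m)}<C$ for all $m$, for all but countably many $\delta$ in an interval around zero. The main step is a description of the optimal source: it is unique, it gives positive probability to every word, and its couplings decay exponentially. This description makes it possible to continue the optimality conditions analytically in $\delta$, in the spirit of the discreteness proof in~\cite{Smith71}, down to $\delta=0$. There, they are shown to have no power series solution of finite range.

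We also consider independent uniformly distributed (i.u.d.) inputs, for which no assumption on the interference is needed. Their rate, known as the symmetric information rate, is shown to be strictly below capacity on every channel with ISI and at every SNR.

The result on Markov sources has two limitations. The threshold on $\delta$ is small and is not evaluated, so partial-response channels such as the dicode channel are not covered. In addition, we do not prove that $\delta=0$ is the only exceptional value.

\subsection{Notation}

Vectors are written in boldface and are rows, matrices are written in blackboard font, and sets in calligraphic font. An \emph{interval} is a finite set $[i,j]=\{i,\dots,j\}$ of integers, and $[n]=[1,n]$. The letters $\cI,\cJ,\cK$ always denote intervals. For a finite nonempty $\cS\subset\mathbb{Z}$, we put $x_\cS=\prod_{t\in\cS}x_t$, $\diam\cS=\max\cS-\min\cS$, and $\ell(\cS)=\diam\cS+1$. The restriction of $\bs x$ to $\cS$ is $\bs x_\cS$. A function of finitely many variables $x_t\in\{\pm1\}$ is a unique linear combination of a constant and the $x_\cS$, whose weights are its \emph{Walsh coefficients}. A function is \emph{multi-affine} if it is affine in each argument. We write $P\asymp P'$ if the ratio of two probability mass functions is bounded away from $0$ and $\infty$, uniformly in the block length. Logarithms are natural.

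\section{System Model}

\subsection{ISI Channel}

The channel output is
\begin{equation}
Y_t=\sum_{k=0}^{L}h_kX_{t-k}+Z_t,
\end{equation}
where $X_t\in\{\pm1\}$, the real filter $\bs h$ is nonzero, $L\ge1$, and the $Z_t$ are independent standard Gaussian variables. Let $g_k=g_{-k}=\sum_jh_jh_{j+k}$. The SNR is $\rho=g_0$. The channel has no ISI if $g_k=0$ for all $k\ne0$.

In the \emph{block channel} $\cI$, binary symbols are sent at the times in $\cI$, zeros are sent at all other times, and all outputs are observed. The matched filter outputs $R_t=\sum_kh_kY_{t+k}$, $t\in\cI$, form a sufficient statistic~\cite{Ungerboeck74}. Given the input $\bs x$, their law is $W_{\bs x}=\mathcal N(\bs x\mathbb G_\cI,\mathbb G_\cI)$, where $\mathbb G_\cI=[g_{i-j}]_{i,j\in\cI}$. The density of $W_{\bs x}$ with respect to $\mathcal N(\bs 0,\mathbb G_\cI)$ is
\begin{equation}\label{eq:lik}
\exp\big(\bs r\cdot\bs x-e_\cI(\bs x)\big),\qquad e_\cI(\bs x)=\tfrac12\bs x\mathbb G_\cI\bs x^{\mathsf T}.
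\end{equation}
We write $\M_\cI f(\bs x)=\E\{f(\bs R)\mid\bs X=\bs x\}$ for averaging over this channel.

To describe weak ISI, we fix $\rho$ and $L$ and set
\begin{equation}\label{eq:family}
g_k=\delta\gamma_k,\qquad 1\le k\le L,
\end{equation}
where the \emph{profile} $\bs\gamma$ satisfies $|\gamma_k|\le1$ and $\gamma_L\ne0$. By spectral factorization, \eqref{eq:family} corresponds to a filter $\bs h$ whenever $|\delta|<\rho/(2L)$.

\subsection{Achievable Rates}

Let $I_n(P)$ be the mutual information of the block channel $[n]$ with input law $P$, and let $C_n=\max_PI_n(P)$. The capacity is $C=\lim C_n/n$, and the rate of a stationary source $P$ is $I(P)=\lim I_n(P)/n$.

The outputs of a block of length $n+n'$ split into those that depend only on the first $n$ inputs, those that depend only on the last $n'$ inputs, and $L$ others. Hence, $I_{n+n'}(P)\le I_n(P)+I_{n'}(P)+c_0$ for a constant $c_0$, and Fekete's lemma gives
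\begin{equation}\label{eq:fekete}
I(P)=\inf_n\,(I_n(P)+c_0)/n .
\end{equation}
In particular, $I(P)$ is upper semicontinuous in $P$.

A Markov source of order $m$ is any stationary Markov chain of that order. It may be periodic or reducible, and it may have zero transition probabilities. These sources form a compact set, so their largest rate $C^{(m)}$ is attained.

\subsection{Optimality Conditions}

On a block channel, let $Q_P$ be the output law induced by $P$, and let $d_P(\bs x)=D(W_{\bs x}\|Q_P)$. For any two input laws,
\begin{equation}\label{eq:comp}
I_n(P')=\E_{P'}\{d_P(\bs X)\}-D(Q_{P'}\|Q_P),\qquad D(Q_{P'}\|Q_P)\le D(P'\|P).
\end{equation}
A law $P$ is optimal if and only if $d_P(\bs x)\le C_n$ for all $\bs x$, with equality where $P(\bs x)>0$~\cite[Sec.~4.5]{Gallager68}. The optimal output law is unique and the functions in~\eqref{eq:lik} are linearly independent. The optimal input law is therefore unique as well, and we denote it by $P_\cI$.

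\subsection{Gibbs Sources}

An \emph{interaction} $V$ assigns a coupling $V_\cS$ to every finite nonempty $\cS\subset\mathbb Z$, in a shift-invariant way. We define
\begin{equation}
H^V_n(\bs x)=\sum_{\cS\subset[n]}V_\cS x_\cS,\qquad
\|V\|=\sum_{\min\cS=0}64^{\ell(\cS)}|V_\cS| .
\end{equation}
The finite-dimensional space of interactions with $V_\cS=0$ whenever $\diam\cS>m$ is denoted by $\cV_m$. For real $V$ with $\|V\|<\infty$, let $P^V_n$ be the law proportional to $\exp(e_{[n]}+H_n^V)$. Two facts will be used.
\begin{enumerate}
\item[(G1)] There is a stationary ergodic source $P^V$, the \emph{Gibbs source}, whose marginals on $[n]$ satisfy $P^V\asymp P_n^V$. This is the existence theorem for Gibbs measures of H\"older potentials~\cite[Ch.~1]{Bowen75}. If $V\in\cV_m$ and $m\ge L$, then $P^V$ is a Markov source of order $m$.
\item[(G2)] If $V$ is a real interaction and $\max H_n^V-\min H_n^V$ is bounded in $n$, then $V=0$. Indeed, the variance of $H_n^V$ under i.u.d.\ inputs is $\sum_{\cS\subset[n]}V_\cS^2$.
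\end{enumerate}

\section{Independent Uniform Inputs}

The following theorem holds for every filter.

\begin{theorem}\label{th:iud}
The i.u.d.\ source achieves capacity if and only if the channel has no ISI.
\end{theorem}

\begin{proof}
Without ISI, the channel is memoryless and symmetric. Assume now that there is ISI, and let $P$ be uniform on $\{\pm1\}^n$. Describe each competitor of $\bs x$ by its error pattern $\bs\epsilon\in\{0,1\}^n$. By~\eqref{eq:lik}, $d_P(\bs x)=n\log2-\Psi(\mathbb A^{\bs x})$, where $\mathbb A^{\bs x}=[g_{i-j}x_ix_j]$ and
\begin{equation}\label{eq:Psi}
\Psi(\mathbb A)=\E\Big\{\log\sum_{\bs\epsilon}\exp\big(2\bs\epsilon\cdot\bs N-2\bs\epsilon\mathbb A\bs\epsilon^{\mathsf T}\big)\Big\},\qquad \bs N\sim\mathcal N(\bs 0,\mathbb A).
\end{equation}
Let $\langle\cdot\rangle$ denote averaging with the weights in~\eqref{eq:Psi}. We use Gaussian interpolation as in~\cite{Slepian62}; see~\cite{Palomar06} for related gradient formulas. Differentiating with respect to the common value $A_{ij}=A_{ji}$, $i\ne j$, gives
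\begin{equation}\label{eq:slepian}
\frac{\partial\Psi}{\partial A_{ij}}
=4\E\{\langle\epsilon_i\epsilon_j\rangle-\langle\epsilon_i\rangle\langle\epsilon_j\rangle\}-4\E\{\langle\epsilon_i\epsilon_j\rangle\}
=-4\E\{\langle\epsilon_i\rangle\langle\epsilon_j\rangle\}.
\end{equation}

Choose a word $\bs w$ indexed by $[-L,L]$ with $g_kw_0w_k=|g_k|$ for all $k$, and let $\bs w'$ be this word with $w_0$ flipped. Suppose that $\bs x'$ arises from $\bs x$ by replacing an occurrence of $\bs w$, centered at $t$, with $\bs w'$. Along the segment from $\mathbb A^{\bs x}$ to $\mathbb A^{\bs x'}$, each off-diagonal entry $A_{t,t+k}=A_{t+k,t}$ decreases by $2|g_k|$, and all other entries are fixed. On this segment, $N_i$ has variance $\rho$ and
\[
\langle\epsilon_i\rangle\ge\Big(1+\exp\big(2|N_i|+4\textstyle\sum_k|g_k|\big)\Big)^{-1}.
\]
Thus, \eqref{eq:slepian} yields $d_P(\bs x)-d_P(\bs x')\ge a$ for some $a\in(0,1]$ that depends only on $\bs h$.

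Let $n$ be a multiple of $2L+1$ and $p=2^{-2L-1}$. Let $P'$ consist of independent words of length $2L+1$, where $\bs w$ has probability $p(1+a/4)$, $\bs w'$ has probability $p(1-a/4)$, and every other word has probability $p$. Changing the law of one word at a time increases the mean of $d_P$ by at least $pa^2/4$ per word. The $\chi^2$ bound shows that $D(P'\|P)$ is at most $pa^2/8$ per word. By~\eqref{eq:comp}, $C\ge I(P)+pa^2/(16L+8)$.
\end{proof}

\section{The Optimal Source}

From here on, the channel is given by~\eqref{eq:family} with $|\delta|<\delta_0$. The threshold $\delta_0>0$ depends only on $\rho$ and $L$, and it is chosen small enough for Lemmas~\ref{lem:decay} and~\ref{lem:analytic} to hold.

\subsection{Block-Level Analysis}

For the optimal law of the block channel $\cI$, define
\begin{equation}
\nu_\cI(\bs x)=P_\cI(\bs x)\,e^{C_{|\cI|}-e_\cI(\bs x)},\qquad
F_\cI(\bs r)=\sum_{\bs x}\nu_\cI(\bs x)e^{\bs r\cdot\bs x},
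\end{equation}
and $F_\emptyset=1$. The optimality conditions become
\begin{equation}\label{eq:kkt}
\M_\cI\log F_\cI(\bs x)\ge e_\cI(\bs x),\quad\text{with equality if }\nu_\cI(\bs x)>0 .
\end{equation}
For a single symbol, the optimal law is uniform, so that $F_{\{t\}}=2\nu_1\cosh r_t$ for a constant $\nu_1$. Since $e^{rx}=(1+x\tanh r)\cosh r$, the ratio
\begin{equation}
q_\cI=F_\cI\Big/\prod_{t\in\cI}F_{\{t\}}
\end{equation}
is a multi-affine function of the variables $u_t=\tanh r_t$. It extends to the cube $[-1,1]^\cI$, and at the vertices $\nu_\cI(\bs x)=\nu_1^{|\cI|}q_\cI(\bs x)$.

We define functions $\phi_\cK$ recursively by
\begin{equation}\label{eq:phi}
\log F_\cI=\sum_{\emptyset\ne\cK\subset\cI}\phi_\cK,
\quad\text{so that}\quad
\log q_\cI=\sum_{\cK\subset\cI,\,|\cK|\ge2}\phi_\cK .
\end{equation}
The function $\phi_\cK$ depends only on the variables in $\cK$, and intervals of equal length give the same function up to a shift. It is viewed as a function of $\bs r$ or of $\bs u$, as convenient.

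\begin{lemma}\label{lem:decay}
For every interval $\cK$ with $|\cK|\ge2$, we have $q_\cK>0$ and $|\phi_\cK|\le10^{-3|\cK|}$ on the closed cube $[-1,1]^\cK$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:decay}.
\end{proof}

In particular, $P_\cI$ gives positive probability to all words, and~\eqref{eq:kkt} always holds with equality.

\begin{remark}
Positivity is the delicate point. The noise attenuates a coupling among $k$ symbols by a factor that is exponentially small in $k$. Undoing this attenuation in a fixed norm weakens the decay rate at every step of an iteration. In Appendix~\ref{app:decay}, corrections are instead measured in mean square at the channel output, where concavity of the mutual information controls them without such a loss.
\end{remark}

\subsection{Stationary Sources}

For a finite nonempty $\cS$, let $V^*_\cS(\delta)$ be the sum, over all intervals $\cK\supset\cS$ with $|\cK|\ge2$, of the Walsh coefficient at $\cS$ of $\phi_\cK$ restricted to the vertices of the cube. Lemma~\ref{lem:decay} gives
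\begin{equation}\label{eq:Vnorm}
\|V^*(\delta)\|\le\sum_{k\ge2}(2\cdot64\cdot10^{-3})^k<1/20 .
\end{equation}

\begin{theorem}\label{th:gibbs}
The Gibbs source $P^*=P^{V^*(\delta)}$ is the only stationary source that achieves capacity. For every $m\ge L$, we have $C-C^{(m)}\le64^{-m}$, and $C^{(m)}=C$ if and only if $V^*(\delta)\in\cV_m$.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:gibbs}.
\end{proof}

\section{Markov Sources}

By Theorem~\ref{th:gibbs}, it remains to decide whether $V^*(\delta)$ can have finite range. The first lemma below characterizes $V^*(\delta)$ by analytic equations, and the second one examines these equations near the memoryless channel. The profile $\bs\gamma$ is fixed in both.

\begin{lemma}\label{lem:analytic}
There is an interaction $\Phi(V,\delta)$, defined for complex $V$ and $\delta$ with $\|V\|<1/10$ and $|\delta|<\delta_0$, with the following properties.
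\begin{enumerate}
\item[(a)] For $V$ restricted to any $\cV_m$, each $\Phi_\cT$ is analytic in $(V,\delta)$, and $\sum_{\min\cT=0}|\Phi_\cT|$ converges uniformly.
\item[(b)] For real $V$ and $\delta$, we have $\Phi(V,\delta)=0$ if and only if $V=V^*(\delta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:analytic}.
\end{proof}

\begin{lemma}\label{lem:series}
There is no $m$ such that $V^*(\delta)\in\cV_m$ for all real $\delta$ in a neighborhood of zero.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:series}.
\end{proof}

Together, these lemmas lead to the main result.

\begin{theorem}\label{th:main}
For every SNR $\rho>0$ and every memory $L\ge1$, there is a $\delta_0>0$ such that, for every profile $\bs\gamma$ and every order $m$, the set
\[
\mathcal E_m=\{\delta\in(-\delta_0,\delta_0):C^{(m)}=C\}
\]
has no accumulation point in $(-\delta_0,\delta_0)$. Consequently, for all but countably many $\delta$ in this range, no Markov source of any finite order achieves capacity.
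\end{theorem}

\begin{proof}
Since $\mathcal E_m\subset\mathcal E_{m+1}$, we may assume that $m\ge L$. Let $\mathcal Z$ be the set of real pairs $(V,\delta)$ with $V\in\cV_m$, $\|V\|<1/10$, $|\delta|<\delta_0$, and $\sum_{\min\cT=0}\Phi_\cT^2=0$. By Lemma~\ref{lem:analytic} and Theorem~\ref{th:gibbs}, $\mathcal Z$ is a real analytic set, and it is the graph of $V^*$ over $\mathcal E_m$.

Suppose that $\mathcal E_m$ accumulates at $\delta'\in(-\delta_0,\delta_0)$. By~\eqref{eq:Vnorm} and compactness, $\mathcal Z$ has a nonisolated point $(V',\delta')$. The curve selection lemma~\cite{Lojasiewicz65} states that a nonisolated point of a real analytic set is the starting point of a nonconstant analytic arc in that set. Let $(V(t),\delta(t))$, $t\ge0$, be such an arc. Because $\mathcal Z$ is a graph, $\delta(t)$ is not constant. After an analytic change of parameter, $\delta(t)=\delta'\pm t^k$ for some $k\ge1$.

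By the identity theorem, the arc also lies in $\mathcal Z$ for small negative $t$. If $k$ is even, then $\delta(-t)=\delta(t)$, and the graph property forces $V(-t)=V(t)$. The arc is then analytic in $t^2$, and taking $t^2$ as the parameter halves $k$. After finitely many such steps, $k$ is odd, and $\mathcal E_m$ contains a full neighborhood of $\delta'$.

The set of accumulation points of $\mathcal E_m$ is thus both open and closed in $(-\delta_0,\delta_0)$. If it were nonempty, it would contain zero, and $\mathcal E_m$ would contain a neighborhood of zero. This contradicts Lemma~\ref{lem:series}.
\end{proof}

\begin{corollary}
For Lebesgue-almost every $(g_1,\dots,g_L)\in(-\delta_0,\delta_0)^L$,
\begin{equation}
0<C-C^{(m)}\le64^{-m}\quad\text{for all }m\ge L .
\end{equation}
In particular, $C^{(m+1)}>C^{(m)}$ for infinitely many $m$.
\end{corollary}
\begin{proof}
Being unique, $P_\cI$ is continuous in $(g_1,\dots,g_L)$. By Lemma~\ref{lem:decay}, whose proof does not use $\gamma_L\neq0$, so is each $V^*_\cS$. The set on which $V^*\in\cV_m$ is therefore closed. By Theorem~\ref{th:main}, it meets almost every line through the origin in a countable set, and hence it has measure zero.
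\end{proof}

\section{Example}

Consider the two-tap filter $\bs h=\sqrt{\rho/(1+a^2)}\,[1,a]$, for which $L=1$, $\gamma_1=1$, and $\delta=\rho a/(1+a^2)$. By Theorem~\ref{th:iud}, i.u.d.\ inputs are suboptimal for every $a\ne0$. By Theorem~\ref{th:main}, at any fixed SNR, all Markov sources are suboptimal for all but countably many small $a$.

The calculation in Appendix~\ref{app:series} shows where the long memory comes from. Let
\begin{equation}\label{eq:mu}
\mu=\E\{\tanh(\rho+\sqrt\rho Z_0)\}\in(0,1),\qquad v=1-\mu,
\end{equation}
so that $v$ is the minimum mean square error of the channel without ISI. In the formal power series solution of the optimality conditions, the log-probability of the source contains $x_tx_{t+j}$ with the leading coefficient $-v(-v\delta/\mu^2)^j$. This coefficient decays geometrically in $j$ but never vanishes. As a check, for $j=1$ and low SNR it is close to $\delta/\rho^2$, which is the first-order lag-one correlation of the water-filling spectrum.

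\section{Conclusions}

We asked whether the Markov capacities of a binary-input Gaussian ISI channel reach the capacity at a finite order. Under weak ISI and at any SNR, they converge exponentially fast but, outside a countable set of interference strengths, never reach it. The optimal source is then a Gibbs source of infinite range. For i.u.d.\ inputs, a strict loss was established on every channel with ISI. It remains open whether there are nonzero exceptional strengths, and whether the conclusion for Markov sources extends to strong ISI, where the optimal source may forbid some words.

\appendices

\section{Proof of Lemma~\ref{lem:decay}}\label{app:decay}

We use induction on the block length. The function $q_\cI$ is split into a part determined by shorter blocks and a new correction. The first part is bounded through a renewal identity of the kind used in Ornstein--Zernike theory~\cite{Campanino03}. The correction is bounded through the optimality conditions, as for an information projection~\cite{Csiszar75}.

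In this appendix, $c$ denotes constants that depend only on $\rho$ and $L$ and may change from line to line. We assume that $|\delta|\le\min\{1/2,\rho/(8L)\}$. For a function $f$ on a cube, $[f]_\cW$ is the supremum of $|f|$ over the arguments in $\cW$, with the other arguments held fixed. Inside expectations, functions on a cube are evaluated at $U_t=\tanh R_t$ unless another argument is shown.

\subsection{Local Suprema}

\begin{lemma}\label{lem:sup}
There is a $B=B(\rho,L)\ge1$ such that the following holds for all sufficiently small $|\delta|$. Let $\alpha=a/q$ on $[-1,1]^\cJ$, where $a$ is multi-affine and $q$ is positive, continuous, and changes by a factor of at most $2$ when one argument is changed. Then, for any input law on the block channel $\cJ$ and any $\cW\subset\cJ$,
\begin{equation}
\E\{[\alpha]_\cW^2\}\le B^{2|\cW|}\,\E\{\alpha^2\}.
\end{equation}
\end{lemma}

\begin{proof}
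We use a Peierls-type argument and may assume that $\cW\ne\emptyset$. Call $b=\{i,j\}\subset\cJ$ a bond if $0<|i-j|\le L$, and put $g_b=g_{i-j}$. With suitable signs, the noise in $R_t$ can be written as
\[
\sqrt{\rho_t}\,\xi_t+\sum_{b\ni t}\pm\sqrt{|g_b|}\,\eta_b,\qquad
\rho_t=\rho-\sum_{b\ni t}|g_b|\in[\rho/2,\rho],
\]
where all $\xi_t$ and $\eta_b$ are independent standard Gaussian variables. A bond is \emph{bad} if $|g_b|\eta_b^2>1$, which has probability at most $|\delta|$, and \emph{good} otherwise.

Fix $\cA\supset\cW$. Let $\mathcal F$ be generated by $\bs X$, the $\xi_t$ with $t\notin\cA$, and the $\eta_b$ with $b\not\subset\cA$. Then $[\alpha]_\cA$ is $\mathcal F$-measurable. Suppose that all bonds leaving $\cA$ are good. With conditional probability at least $2^{-L|\cA|}$, the bonds inside $\cA$ are good too. Given their values, the $R_t$, $t\in\cA$, are then independent Gaussian variables with means bounded by $2\rho+2L$ and variances in $[\rho/2,\rho]$. Hence, the density of $\bs R_\cA$ given $\mathcal F$ is at least $c^{-|\cA|}$ on $[-1,1]^\cA$.

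An affine function $f$ satisfies $\sup_{|u|\le1}f(u)^2\le c\int_{-1}^1f(\tanh r)^2\,\mathrm dr$. We apply this to $a$, one variable at a time, and use the assumption on $q$. This gives
\begin{equation}\label{eq:cond}
[\alpha]_\cA^2\le c^{|\cA|}\,\E\{\alpha^2\mid\mathcal F\}
\end{equation}
whenever all bonds leaving $\cA$ are good.

Now consider the random set that consists of $\cW$ and all sites joined to $\cW$ by paths of bad bonds. If this set equals $\cA$, then all bonds leaving $\cA$ are good, and every site of $\cA$ is joined to $\cW$ by bad bonds inside $\cA$. The latter event is independent of $\mathcal F$. A union bound over spanning forests shows that its probability is at most $(2L|\delta|)^k$, where $k=|\cA\setminus\cW|$. For a given $k$, there are at most $4^{L(|\cW|+k)}$ possible sets $\cA$, as is seen by exploring $\cA$ from $\cW$ and recording which neighbors of each site belong to it. Since $[\alpha]_\cW\le[\alpha]_\cA$, \eqref{eq:cond} yields
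\[
\E\{[\alpha]_\cW^2\}\le\sum_{k\ge0}(4^Lc)^{|\cW|+k}(2L|\delta|)^k\,\E\{\alpha^2\}\le2(4^Lc)^{|\cW|}\,\E\{\alpha^2\}
\]
for small $|\delta|$.
\end{proof}

\subsection{Induction Hypothesis}

Define multi-affine functions $a_\cK$ recursively by
\begin{equation}\label{eq:renewal}
q_{[i,j]}=\sum_{t=i}^ja_{[i,t]}\,q_{[t+1,j]},\qquad q_\emptyset=1,
\end{equation}
so that $a_{\{t\}}=1$. For $|\cK|\ge2$, put $q'_\cK=q_\cK-a_\cK$ and $\alpha_\cK=a_\cK/q'_\cK$. Let $\partial\cK$ consist of the first $L$ and the last $L$ sites of $\cK$. We define
\[
\|f\|_\cK=\big(\E\{[f]_{\partial\cK}^2\}\big)^{1/2},
\]
where the expectation refers to the block channel $\cK$ with input $P_\cK$.

Let $\vartheta\le\min\{10^{-3},1/(2B)\}$ be a small constant to be fixed at the end. Put $\theta=\vartheta^2$, $s_k=\vartheta^k/k^2$, and $b_k=\theta^k/k^2$, and assume that $|\delta|\le\theta^{2L+2}$. The constants $c$ will not depend on $\vartheta$ or on the block length. We claim that, for $|\cK|=k\ge2$, the functions $q_\cK$ and $q_\cK'$ are positive on the closed cube and
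\begin{equation}\label{eq:hyp}
\sup|\alpha_\cK|,\ \sup|\phi_\cK|\le s_k,\qquad
\|\alpha_\cK\|_\cK,\ \|\phi_\cK\|_\cK\le b_k .
\end{equation}
This claim implies Lemma~\ref{lem:decay}.

Let $n\ge2$, assume the claim for $2\le k<n$, and put $\cI=[n]$. The following facts are available for $|\cJ|<n$.
\begin{enumerate}
\item[(F1)] The sum of $s_{|\cK|}$ over all $\cK$ with $|\cK|\ge2$ that contain a given site is below $1/100$. By~\eqref{eq:phi}, $q_\cJ$ and $q'_\cJ=q_\cJ/(1+\alpha_\cJ)$ therefore satisfy the assumption on $q$ in Lemma~\ref{lem:sup}.
\item[(F2)] If $\cJ$ is cut into two intervals $\cJ_1$ and $\cJ_2$, then $q_\cJ/(q_{\cJ_1}q_{\cJ_2})\in[1/2,2]$. Since $P_\cJ$ is proportional to $q_\cJ e^{e_\cJ}$, also $P_\cJ/(P_{\cJ_1}P_{\cJ_2})\in[1/c,c]$.
\item[(F3)] Given the input, groups of outputs $R_t$ that are more than $L$ apart are independent. The law of a group depends only on the inputs within distance $L$ of it, and is the same in all block channels that contain these inputs.
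\end{enumerate}

\subsection{The Contribution of Shorter Blocks}

Put $\cI^-=[1,n-1]$, $\cI^+=[2,n]$, $\cI^\circ=[2,n-1]$, and
\[
\chi=\frac{q'_\cI\,q_{\cI^\circ}}{q_{\cI^-}\,q_{\cI^+}}-1 .
\]
By~\eqref{eq:renewal}, $q'_\cI=\sum_{t<n}a_{[1,t]}q_{[t+1,n]}$ and $q_{\cI^-}=\sum_{t<n}a_{[1,t]}q_{[t+1,n-1]}$. By~\eqref{eq:phi}, $q_{[j,n]}/q_{[j,n-1]}=\exp(\sum_{i=j}^{n-1}\phi_{[i,n]})$ for $j\ge2$. Therefore,
\[
\chi=\sum_{t=2}^{n-1}\frac{a_{[1,t]}\,q_{[t+1,n-1]}}{q_{\cI^-}}
\Big(\exp\Big(-\sum_{i=2}^t\phi_{[i,n]}\Big)-1\Big),
\]
and (F1) and (F2) give
\begin{equation}\label{eq:chain}
|\chi|\le8\sum_{2\le i\le t\le n-1}|\alpha_{[1,t]}|\,|\phi_{[i,n]}| .
\end{equation}
The two intervals in each term overlap in $k=t-i+1\ge1$ sites, and their lengths are $t$ and $n-t+k$. Since
\begin{equation}\label{eq:conv}
\sum_{t=1}^{n-1}t^{-2}(n-t)^{-2}\le14\,n^{-2},
\end{equation}
we obtain $\sup|\chi|\le c\vartheta s_n$.

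For small $\vartheta$, it follows that $q'_\cI>0$ and that $\phi'=\log(1+\chi)$ satisfies $|\phi'|\le2|\chi|\le s_n/2$. Moreover, $\log q'_\cI$ is given by~\eqref{eq:phi} with $\phi'$ in place of $\phi_\cI$. Hence, (F1) and (F2) also hold for $q'_\cI$ and for the input law $P'$ proportional to $q'_\cI e^{e_\cI}$. We write $\E'$ for expectation in the block channel $\cI$ with input $P'$.

To bound a term of~\eqref{eq:chain} in mean square, put $\cW=([1,L]\cup[i-L,t])\cap[1,t]$. Then $|\cW|\le2L+k$ and
\[
[\alpha_{[1,t]}\phi_{[i,n]}]_{\partial\cI}\le[\alpha_{[1,t]}]_\cW\,[\phi_{[i,n]}]_{\partial[i,n]} .
\]
The first factor involves only outputs in $[L+1,i-L-1]$, and the second one only outputs in $[i+L,n-L]$. By (F3), the factors are independent given the input, and their conditional laws depend only on $\bs X_{[1,i-1]}$ and $\bs X_{[i,n]}$, respectively. We apply (F2) to $P'$ and to $P_{[1,t]}$, with the cut between $i-1$ and $i$, and then Lemma~\ref{lem:sup}. The result is
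\[
\big(\E'\{[\alpha_{[1,t]}\phi_{[i,n]}]_{\partial\cI}^2\}\big)^{1/2}\le cB^{2L+k}\,b_t\,b_{n-t+k}.
\]
Summing with the help of~\eqref{eq:conv} and $B\theta\le1/2$, we find
\begin{equation}\label{eq:phiprime}
\big(\E'\{[\phi']_{\partial\cI}^2\}\big)^{1/2}\le c\theta b_n .
\end{equation}

\subsection{The Residual}

Let $F'=q'_\cI\prod_tF_{\{t\}}$. We next estimate $\Delta=\M_\cI\log F'-e_\cI$, which measures how far $F'$ is from satisfying~\eqref{eq:kkt} with equality. Let $\cJ$ run over $\cI^-,\cI^+,\cI^\circ$, with signs $\varepsilon_\cJ=1,1,-1$. Then
\[
\log F'=\phi'+\sum_\cJ\varepsilon_\cJ\log F_\cJ,\qquad
e_\cI=g_{n-1}x_1x_n+\sum_\cJ\varepsilon_\cJ e_\cJ .
\]
By the induction hypothesis, $\M_\cJ\log F_\cJ=e_\cJ$ for these $\cJ$. Thus,
\begin{equation}\label{eq:res}
\Delta=\M_\cI\phi'-g_{n-1}x_1x_n+\sum_{\cK\subsetneq\cI}\ \sum_{\cJ\supset\cK}\varepsilon_\cJ(\M_\cI-\M_\cJ)\phi_\cK .
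\end{equation}

If $\min\cK>L+1$, then $x_1$ does not affect the outputs in $\cK$. In this case, the term with $\cI^+$ vanishes, and the terms with $\cI^-$ and $\cI^\circ$, if present, cancel. The case $\max\cK<n-L$ is symmetric. At most $(L+1)^2$ intervals $\cK$ remain. Each of them has $|\cK|\ge n-2L$ and $\partial\cK\subset\cW_0$, where $\cW_0$ consists of the first $2L$ and the last $2L$ sites of $\cI$.

To handle these terms, we realize the output as $\bs R=\bs R^{(1)}+\bs R^{(2)}$. Here, $\bs R^{(1)}=(\rho/2)\bs X+\bs\zeta$, where the $\zeta_t$ are independent $\mathcal N(0,\rho/2)$ variables. Given $\bs X$, the vector $\bs R^{(2)}$ is independent of $\bs\zeta$ and has the law $\mathcal N(\bs X\tilde{\mathbb G},\tilde{\mathbb G})$, where $\tilde{\mathbb G}=\mathbb G_\cI-(\rho/2)\mathbb I$. The likelihood of the pair $(\bs R^{(1)},\bs R^{(2)})$ is again proportional to~\eqref{eq:lik}, so $\bs R$ remains sufficient.

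Passing from channel $\cI$ to channel $\cJ$ shifts the mean of $\bs R_\cK$ by a vector $\bs d$. This vector is supported on $\partial\cK$, depends only on $x_1$ and $x_n$, and has entries bounded by $2|\delta|$. Absorbing the shift into $\bs\zeta$ gives
\[
(\M_\cI-\M_\cJ)\phi_\cK(\bs x)=\E\{(1-\Lambda)\phi_\cK\mid\bs X=\bs x\},\qquad
\Lambda=e^{(2\bs d\cdot\bs\zeta-|\bs d|^2)/\rho}.
\]
Given $\bs X$, the variable $1-\Lambda$ has mean square at most $c\delta^2$ and is independent of $[\phi_\cK]_{\partial\cK}$. For $|\cK|\ge2$, (F2) and (F3) therefore give
\[
\big(\E'\{(1-\Lambda)^2\phi_\cK^2\}\big)^{1/2}\le c|\delta|\,b_{|\cK|}\le c|\delta|\theta^{-2L}b_n .
\]
The terms of~\eqref{eq:res} with $|\cK|=1$ and the term $g_{n-1}x_1x_n$ occur only if $n\le2L+1$, in which case $\cW_0=\cI$. Since $\log\cosh$ is $1$-Lipschitz, they are bounded by $c|\delta|\le c|\delta|\theta^{-2L-1}b_n$.

Together with~\eqref{eq:phiprime} and $|\delta|\le\theta^{2L+2}$, this shows that
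\begin{equation}\label{eq:Xi}
\Delta(\bs x)=\E\{\Xi\mid\bs X=\bs x\},\qquad(\E'\{\Xi^2\})^{1/2}\le c\theta b_n,
\end{equation}
for some function $\Xi$ of $(\bs R^{(1)},\bs R^{(2)},\bs X_{\cW_0})$.

\subsection{The New Correction}

Write $\alpha=\alpha_\cI$, so that $F_\cI=(1+\alpha)F'$ and $P_\cI(\bs x)$ is proportional to $(1+\alpha(\bs x))P'(\bs x)$. By~\eqref{eq:kkt}, the function $\M_\cI\log F_\cI-e_\cI$ has mean zero under $P_\cI$ and a nonnegative mean under $P'$. Hence, $\E'\{\alpha(\bs X)(\M_\cI\log F_\cI-e_\cI)(\bs X)\}\le0$, that is,
\begin{equation}\label{eq:var}
\E'\{\alpha(\bs X)\log(1+\alpha(\bs U))\}\le-\E'\{\alpha(\bs X)\,\Xi\}.
\end{equation}

Under $P'$, the posterior of $\bs x$ is proportional to $q'_\cI(\bs x)\prod_t(1+x_tU_t)$. Since $a_\cI$ and $q'_\cI$ are multi-affine, $\E'\{\alpha(\bs X)\mid\bs R\}=\alpha(\bs U)$. For the same reason, the mean of $\alpha(\bs X)$ given $(\bs R^{(1)},\bs R^{(2)},\bs X_{\cW_0})$ is $\alpha(\bs U)$ with $U_t$ replaced by $X_t$ for $t\in\cW_0$. Its absolute value is at most $[\alpha]_{\cW_0}$.

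Let $A=(\E'\{\alpha(\bs U)^2\})^{1/2}$. By~\eqref{eq:Xi}, the Cauchy--Schwarz inequality, and Lemma~\ref{lem:sup}, the right-hand side of~\eqref{eq:var} is at most $c\theta b_nA$. Lemma~\ref{lem:sup} with $\cW=\cI$ gives $\sup|\alpha|\le B^nA$. Since $y\log(1+y)\ge y^2/(1+|y|)$ for $y>-1$, the left-hand side is at least $A^2/(1+B^nA)$. Thus,
\[
A\le c\theta b_n(1+B^nA).
\]
Because $B^nb_n\le s_n\le1$, for small $\vartheta$ we conclude that
\begin{equation}\label{eq:A}
A\le c\theta b_n,\qquad\sup|\alpha|\le c\theta s_n .
\end{equation}

In particular, $q_\cI=(1+\alpha)q'_\cI$ is positive on the closed cube and $P_\cI\le3P'$. Finally, $\phi_\cI=\phi'+\log(1+\alpha)$. By~\eqref{eq:phiprime}, \eqref{eq:A}, and Lemma~\ref{lem:sup},
\[
\sup|\phi_\cI|\le s_n/2+c\theta s_n,\qquad
\|\alpha\|_\cI+\|\phi_\cI\|_\cI\le c\theta b_n .
\]
None of the constants depends on $n$. A single sufficiently small $\vartheta=\vartheta(\rho,L)$ therefore gives~\eqref{eq:hyp} for $k=n$, which completes the induction.

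\section{Proof of Theorem~\ref{th:gibbs}}\label{app:gibbs}

Here and in Appendix~\ref{app:analytic}, $O(1)$ terms are uniform in $n$ and $\bs x$. We write $Q_n$ for the optimal output law of the block channel $[n]$.

\subsection{Optimality}

By Lemma~\ref{lem:decay}, $\log q_{[n]}(\bs x)-H_n^{V^*}(\bs x)$ equals a constant plus $O(1)$, because only intervals that cross an end of $[n]$ contribute to its nonconstant part. Hence, $P^*\asymp P_{[n]}$ by (G1). Since $P_{[n]}$ has full support, $d_{P_{[n]}}$ equals $C_n$ everywhere. By~\eqref{eq:comp}, every input law $P$ satisfies
\begin{equation}\label{eq:gap}
C_n-I_n(P)=D(Q_P\|Q_n)\le D(P\|P_{[n]}).
\end{equation}
Taking $P=P^*$ shows that $I(P^*)=C$.

\subsection{Uniqueness}

We have $e^{C_n}=\nu_1^n\sum_{\bs x}q_{[n]}(\bs x)e^{e_{[n]}(\bs x)}$. By (F2), which now holds for all intervals, $C_{n+n'}-C_n-C_{n'}$ is bounded, and so $C_n=nC+O(1)$. Let $P$ be stationary with $I(P)=C$. By~\eqref{eq:fekete} and~\eqref{eq:gap}, $D(Q_P\|Q_n)=O(1)$. Since $P^*\asymp P_{[n]}$, also $D(Q_P\|Q_{P^*})=O(1)$ on blocks of length $n$. For any event $\mathcal B$,
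\[
Q_P(\mathcal B)\log\frac1{Q_{P^*}(\mathcal B)}\le D(Q_P\|Q_{P^*})+\log2 .
\]
Events whose probabilities vanish under $Q_{P^*}$ as $n\to\infty$ therefore have vanishing probabilities under $Q_P$.

Except for $L$ samples at each end, the block output coincides with the stationary process $\bs R=g*\bs X+\bs N$, where $\bs N$ is filtered Gaussian noise independent of $\bs X$. Let $\bs\omega$ be a finitely supported real sequence. Under $P^*$, the process $\bs R$ is ergodic, so the average of the shifts of $e^{\mathrm i\bs\omega\cdot\bs R}$ over the block converges in probability to its mean. By the previous paragraph, it converges to the same constant under $P$. The averages are bounded, and hence $\E\{e^{\mathrm i\bs\omega\cdot\bs R}\}$ is the same for both sources.

Dividing by the characteristic function of the noise shows that $\E\{e^{\mathrm i(g*\bs\omega)\cdot\bs X}\}$ is the same for both sources. Since $\sum_{k\ne0}|g_k|<\rho$, convolution with $g$ is invertible on $\ell^1(\mathbb Z)$, and the sequences $g*\bs\omega$ are dense in that space. The two sources thus have the same characteristic functions, and $P=P^*$.

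\subsection{Markov Capacities}

Let $m\ge L$, and let $V$ be obtained from $V^*$ by deleting all couplings with $\diam\cS>m$. Then $P^V$ is a Markov source of order $m$, and $|H_n^V-H_n^{V^*}|\le n64^{-m}\|V^*\|$. By~\eqref{eq:gap} and~\eqref{eq:Vnorm}, $C-I(P^V)\le2\cdot64^{-m}\|V^*\|\le64^{-m}$. If $V^*\in\cV_m$, then $P^V=P^*$ and $C^{(m)}=C$.

Conversely, suppose that $C^{(m)}=C$. Since $C^{(m)}$ is attained, uniqueness shows that $P^*$ is a Markov source of order $m$. Its transition probabilities are positive. Expanding their logarithms in Walsh coefficients, we can write $\log P^*(\bs x)-e_{[n]}(\bs x)$ as a constant plus $H_n^{V'}(\bs x)+O(1)$ for some $V'\in\cV_m$. By (G1) and (G2), $V^*=V'$.

\section{Proof of Lemma~\ref{lem:analytic}}\label{app:analytic}

\subsection{Expansion of the Output Density}

For $\bs u\in[-1,1]^\cI$, let $\langle\cdot\rangle_{\bs u}$ denote the average over independent signs $\sigma_t$ with means $u_t$, and put
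\[
T_\cI=\Big\langle\exp\sum_{\cS\subset\cI}V_\cS\sigma_\cS\Big\rangle_{\bs u}.
\]
By~\eqref{eq:lik}, the output density induced by $P_n^V$ is proportional to $T_{[n]}\prod_t\cosh r_t$.

We first show that $T_\cI\ne0$ for every complex $V$ with $\sum_{\min\cS=0}4^{\ell(\cS)}|V_\cS|\le1/10$, by an induction in the style of~\cite{Dobrushin96}. Expand the exponential as $\prod_\cS(1+f_\cS)$, where $|f_\cS|\le2|V_\cS|$. In each term, group together the sets whose convex hulls overlap. Separating the group that covers site $n$, if there is one, gives
\[
T_{[n]}=T_{[n-1]}+\sum_{k=1}^nT_{[n-k]}\,w_k,
\]
where $w_k$ collects the groups that cover exactly the last $k$ sites. Such a group is nonempty and has $\sum\ell(\cS)\ge k$. Hence,
\[
|w_k|\le4^{-k}\Big(\prod_{\cS\subset[k]}\big(1+2\cdot4^{\ell(\cS)}|V_\cS|\big)-1\Big)\le4^{-k}(e^{k/5}-1).
\]
By induction, $|T_{[n]}/T_{[n-1]}-1|\le\sum_k2^{k-1}|w_k|\le1/2$. Thus, $\log T_\cI$ is analytic in $V$ and $|\log T_\cI|\le|\cI|$.

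Define $\psi_\cK$ by $\log T_\cI=\sum_{\emptyset\ne\cK\subset\cI}\psi_\cK$. Each $\psi_\cK$ is a signed sum of at most four such logarithms, so $|\psi_\cK|\le4|\cK|$. The Taylor series of $\log T_\cI$ is
\begin{equation}\label{eq:cum}
\sum_{k\ge1}\frac1{k!}\sum_{\cS_1,\dots,\cS_k\subset\cI}V_{\cS_1}\cdots V_{\cS_k}\,\kappa_{\bs u}(\sigma_{\cS_1},\dots,\sigma_{\cS_k}),
\end{equation}
where $\kappa_{\bs u}$ is the joint cumulant. It vanishes unless the sets are connected through their intersections. The series of $\psi_\cK$ consists of the terms for which the union of the sets has convex hull $\cK$, and these terms have $\sum_i\ell(\cS_i)\ge|\cK|$.

Now let $\|V\|<1/10$ and replace $V_\cS$ by $z^{\ell(\cS)}V_\cS$, where $|z|\le16$. The bounds above apply, and $\psi_\cK$ vanishes to order at least $|\cK|$ at $z=0$. The Schwarz lemma, evaluated at $z=1$, gives
\begin{equation}\label{eq:psi}
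|\psi_\cK|\le4|\cK|\,16^{-|\cK|}.
\end{equation}

\subsection{Averaging over the Channel}

For a function $f$ of $\bs r_\cK$, let $\M f(\bs x)$ be its mean under $\mathcal N((g*\bs x)_\cK,\mathbb G_\cK)$. This mean depends on $|\cK|+2L$ inputs. The Gaussian density extends analytically to small complex $\delta$. A scalar Gaussian density with complex mean $\omega$ and variance $s$, $\operatorname{Re}s>0$, has absolute integral
\[
(|s|/\operatorname{Re}s)^{1/2}\exp\big((\operatorname{Im}\omega)^2/(2\operatorname{Re}s)\big).
\]
The matrix $\mathbb G_\cK$ is diagonalized by a real orthogonal matrix, and its eigenvalues are within $2L|\delta|$ of $\rho$. The imaginary part of the mean vector has squared length at most $(2L|\delta|)^2|\cK|$. For small $\delta_0$, the absolute integral of the density is therefore at most $2^{|\cK|}$.

By~\eqref{eq:psi}, $\M\psi_\cK$ is analytic in $(V,\delta)$, and the absolute values of its Walsh coefficients sum to at most $4^{L+1}|\cK|4^{-|\cK|}$. For nonempty $\cT$, we define $\Phi_\cT(V,\delta)$ as the sum of the Walsh coefficients at $\cT$ of the terms of
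\begin{equation}\label{eq:Phi}
\sum_t\M\log\cosh r_t+\sum_\cK\M\psi_\cK-\sum_{i<j}g_{j-i}x_ix_j .
\end{equation}
The bound just obtained proves (a).

\subsection{Characterization of the Solution}

For real $V$ and $\delta$, the same bound controls the terms near the ends of a block and gives
\begin{equation}\label{eq:dPhi}
d_{P_n^V}(\bs x)=K_n-H_n^{\Phi(V,\delta)}(\bs x)+O(1),
\end{equation}
where $K_n$ does not depend on $\bs x$. If $V=V^*(\delta)$, then $P_n^V\asymp P_{[n]}$, and the left-hand side is $C_n+O(1)$. By (G2), $\Phi(V,\delta)=0$.

Conversely, let $\Phi(V,\delta)=0$. By~\eqref{eq:comp} and~\eqref{eq:dPhi}, $C_n\le K_n+O(1)$. Since $P^V\asymp P_n^V$, the same equations give $I_n(P^V)\ge K_n-O(1)$. Hence, $P^V$ achieves capacity, and $P^V=P^*$ by Theorem~\ref{th:gibbs}. By (G1) and (G2), $V=V^*(\delta)$. This proves (b).

\section{Proof of Lemma~\ref{lem:series}}\label{app:series}

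Suppose that $V^*(\delta)\in\cV_m$ for all real $\delta$ near zero. We show that $V^*(\delta)$ is then given by a power series, compute the longest coupling at each order, and find that it never vanishes.

\subsection{Power Series}

Let $\M^0$ be the operator $\M$ at $\delta=0$, under which the $R_t$ are independent $\mathcal N(\rho x_t,\rho)$ variables. With $\mu$ and $v$ as in~\eqref{eq:mu},
\begin{equation}\label{eq:moments}
\M^0u_t=\mu x_t,\qquad\M^0(1-u_t^2)=v .
\end{equation}
The second identity holds because $\tanh R_t$ is the conditional mean of a uniform $X_t$, so that $\E\{U_t^2\}=\E\{X_tU_t\}=\mu$.

We have $V^*(0)=0$. By~\eqref{eq:Vnorm} and Lemma~\ref{lem:analytic}, every limit point of $V^*(\delta)$ in $\cV_m$ as $\delta\to0$ equals zero. By~\eqref{eq:cum} and~\eqref{eq:moments}, the part of $\Phi_\cT(V,0)$ that is linear in $V$ is $\mu^{|\cT|}V_\cT$. The implicit function theorem, applied to the equations $\Phi_\cT=0$ with $\min\cT=0$ and $\diam\cT\le m$, thus shows that
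\[
V^*(\delta)=\sum_{j\ge1}V^{(j)}\delta^j,\qquad V^{(j)}\in\cV_m,
\]
near zero. This series satisfies $\Phi_\cT=0$ for all $\cT$.

Differentiating the Gaussian mean and covariance shows that the Taylor series of $\M f$ is $\sum_l\delta^l\M^0\mathsf D^lf/l!$, where
\[
\mathsf D=\sum_{i\ne j}\gamma_{|i-j|}\,x_i\frac{\partial}{\partial r_j}+\sum_{i<j}\gamma_{j-i}\frac{\partial^2}{\partial r_i\partial r_j}
\]
and $\gamma_k=0$ for $k>L$. By uniform convergence, \eqref{eq:Phi} may be expanded term by term.

Apart from the last sum in~\eqref{eq:Phi}, a term of order $j$ arises as follows. One starts either from $\log\cosh r_t$, or from a connected cumulant in~\eqref{eq:cum} with coefficient $V^{(j_1)}_{\cS_1}\cdots V^{(j_k)}_{\cS_k}$. Let $\cA$ be $\{t\}$ in the first case, where $k=0$, and $\cS_1\cup\dots\cup\cS_k$ in the second. One then applies $l=j-\sum_ij_i$ summands of $\mathsf D$, followed by $\M^0$. Only derivatives at sites of $\cA$ give a nonzero result, and a summand of $\mathsf D$ brings in at most one input, within distance $L$ of $\cA$. The inputs on which the term depends therefore form a set of diameter at most
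\begin{equation}\label{eq:diam}
\diam\cA+L\min\{l,2\}\le\sum_i\diam\cS_i+Ll .
\end{equation}

\subsection{The Longest Couplings}

We claim that $V^{(j)}_\cS=0$ whenever $\diam\cS\ge jL$, unless $\cS$ is a pair $\{t,t+jL\}$. Assume this for all orders below $j$. At order $j$, the unknown $V^{(j)}$ enters $\Phi_\cT$ only through $\mu^{|\cT|}V^{(j)}_\cT$. Any other term described above reaches diameter $jL$ only if there is equality throughout~\eqref{eq:diam} and $\diam\cS_i=j_iL$ for all $i$. This has two consequences.
\begin{itemize}
\item If $k\ge1$, the sets are, in some order, the pairs $\{t_0,t_1\},\dots,\{t_{k-1},t_k\}$ of a path $t_0<\dots<t_k$.
\item The only summands of $\mathsf D$ that occur are $\gamma_Lx_{t-L}\,\partial/\partial r_t$ with $t=\min\cA$ and $\gamma_Lx_{t+L}\,\partial/\partial r_t$ with $t=\max\cA$. Each occurs at most once.
\end{itemize}
The orderings of the pairs and of these summands cancel the factors $1/k!$ and $1/l!$.

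The cumulant of such a path is
\begin{equation}\label{eq:path}
u_{t_0}\,u_{t_k}\prod_{i=1}^{k-1}(1-u_{t_i}^2).
\end{equation}
This is clear for $k=1$. Attaching a pair $\{t_0,t_1\}$ with a new site $t_0$ applies the operator $u_{t_0}\,\partial/\partial r_{t_1}$ to the cumulant, which proves~\eqref{eq:path} by induction.

By~\eqref{eq:moments}, each inner site of the path contributes a factor $v$. The left end contributes $\mu x_{t_0}$ without a derivative and $\delta\gamma_Lv\,x_{t_0-L}$ with one, and the right end behaves symmetrically. The function $\log\cosh r_t$ contributes $\delta\gamma_L\mu\,x_tx_{t\pm L}$ with one derivative and $(\delta\gamma_L)^2v\,x_{t-L}x_{t+L}$ with two. The last sum in~\eqref{eq:Phi} contributes $-\delta\gamma_Lx_tx_{t+L}$. Every one of these terms is a multiple of the product of its two extreme inputs. This proves the claim.

Write $V^{(j)}_{\{0,jL\}}=\beta_j\gamma_L^j$, and let $\beta(w)=\sum_{j\ge1}\beta_jw^j$. The paths have the generating function $\sum_{k\ge1}v^{k-1}\beta^k=\beta/(1-v\beta)$. Collecting the terms of order $\delta^j$ in $\Phi_{\{0,jL\}}=0$, for all $j\ge1$, we obtain
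\begin{equation}
(\mu+vw)^2\,\frac{\beta(w)}{1-v\beta(w)}+2\mu w+vw^2-w=0 .
\end{equation}
Solving for $\beta$ and using $v=1-\mu$ gives
\begin{equation}
\beta(w)=\frac{(1-2\mu)w-vw^2}{\mu^2+vw}=-w+\frac{v^2w}{\mu^2+vw}.
\end{equation}
Hence, $\beta_j=-v(-v/\mu^2)^j\ne0$ for every $j\ge2$. Since $\gamma_L\ne0$, choosing $j\ge2$ with $jL>m$ contradicts $V^{(j)}\in\cV_m$.

\begin{thebibliography}{99}
\bibitem{Forney72} G.~D. Forney, Jr., ``Maximum-likelihood sequence estimation of digital sequences in the presence of intersymbol interference,'' \emph{IEEE Trans. Inf. Theory}, vol.~18, no.~3, 1972.
\bibitem{Arnold01} D.~Arnold and H.-A. Loeliger, ``On the information rate of binary-input channels with memory,'' in \emph{Proc. IEEE ICC}, 2001.
\bibitem{Pfister01} H.~D. Pfister, J.~B. Soriaga, and P.~H. Siegel, ``On the achievable information rates of finite state ISI channels,'' in \emph{Proc. IEEE GLOBECOM}, 2001.
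\bibitem{Kavcic01} A.~Kav\v{c}i\'c, ``On the capacity of Markov sources over noisy channels,'' in \emph{Proc. IEEE GLOBECOM}, 2001.
\bibitem{Vontobel08} P.~O. Vontobel, A.~Kav\v{c}i\'c, D.~M. Arnold, and H.-A. Loeliger, ``A generalization of the Blahut--Arimoto algorithm to finite-state channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, no.~5, 2008.
\bibitem{Chen08} J.~Chen and P.~H. Siegel, ``Markov processes asymptotically achieve the capacity of finite-state intersymbol interference channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, no.~3, 2008.
\bibitem{Wu19} C.~Wu, G.~Han, V.~Anantharam, and B.~Marcus, ``A deterministic algorithm for the capacity of finite-state channels,'' arXiv:1901.02678.
\bibitem{Han22} G.~Han, B.~Marcus, and C.~Wu, ``Markov capacity for factor codes with an unambiguous symbol,'' arXiv:2210.12251.
\bibitem{Marcus84} B.~Marcus, K.~Petersen, and S.~Williams, ``Transmission rates and factors of Markov chains,'' \emph{Contemp. Math.}, vol.~26, 1984.
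\bibitem{Han06} G.~Han and B.~Marcus, ``Analyticity of entropy rate of hidden Markov chains,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, no.~12, 2006.
\bibitem{Han10} G.~Han and B.~Marcus, ``Concavity of mutual information rate for input-restricted finite-state memoryless channels at high SNR,'' arXiv:1007.4604.
\bibitem{Li16} Y.~Li and G.~Han, ``Asymptotics of input-constrained erasure channel capacity,'' arXiv:1605.02175.
\bibitem{Pfister10} H.~D. Pfister, ``The capacity of finite-state channels in the high-noise regime,'' arXiv:1001.1214.
\bibitem{Smith71} J.~G. Smith, ``The information capacity of amplitude- and variance-constrained scalar Gaussian channels,'' \emph{Inf. Control}, vol.~18, no.~3, 1971.
\bibitem{Ungerboeck74} G.~Ungerboeck, ``Adaptive maximum-likelihood receiver for carrier-modulated data-transmission systems,'' \emph{IEEE Trans. Commun.}, vol.~22, no.~5, 1974.
\bibitem{Gallager68} R.~G. Gallager, \emph{Information Theory and Reliable Communication}. Wiley, 1968.
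\bibitem{Bowen75} R.~Bowen, \emph{Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms}, Lecture Notes in Math., vol.~470. Springer, 1975.
\bibitem{Slepian62} D.~Slepian, ``The one-sided barrier problem for Gaussian noise,'' \emph{Bell Syst. Tech. J.}, vol.~41, no.~2, 1962.
\bibitem{Palomar06} D.~P. Palomar and S.~Verd\'u, ``Gradient of mutual information in linear vector Gaussian channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, no.~1, 2006.
\bibitem{Lojasiewicz65} S.~{\L}ojasiewicz, \emph{Ensembles semi-analytiques}. IH\'ES lecture notes, 1965.
\bibitem{Campanino03} M.~Campanino, D.~Ioffe, and Y.~Velenik, ``Ornstein--Zernike theory for finite range Ising models above $T_c$,'' \emph{Probab. Theory Relat. Fields}, vol.~125, 2003.
\bibitem{Csiszar75} I.~Csisz\'ar, ``$I$-divergence geometry of probability distributions and minimization problems,'' \emph{Ann. Probab.}, vol.~3, no.~1, 1975.
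\bibitem{Dobrushin96} R.~L. Dobrushin, ``Estimates of semi-invariants for the Ising model at low temperatures,'' \emph{Amer. Math. Soc. Transl. Ser.~2}, vol.~177, 1996.
\end{thebibliography}

\end{document}
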